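\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\newcommand{\cl}{{\rm cl}}

\begin{document}

\title{A characterization of the Ramsey matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple matroid $A$ is Ramsey if, for every simple matroid $M$ and every $t$, there is a simple matroid $N$ such that each $t$-colouring of the copies of $A$ in $N$ is constant within some copy of $M$. Ne\v set\v ril, Poljak, and Turz\'\i k proved theorems of this kind for points and two-point lines. We prove that $A$ is Ramsey if and only if its rank is at most two, and that $N$ can then be given the same rank as $M$. In particular, the $3$-element circuit is Ramsey. When copies are required to be flats, the only further examples are the free matroids. We also show that every simple matroid with a non-empty non-principal modular cut has infinite Ramsey degree.
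\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

All matroids here are finite, and undefined terms can be found in~\cite{oxbook}. Take any simple matroid, and linearly order both its points and its lines. Colour an independent set $\{a,b,c\}$ with $a<b<c$ red if the line $ab$ precedes the line $ac$, and blue otherwise. Then, as we shall see, every Fano restriction contains independent sets of both colours. Thus Ramsey's Theorem has no matroid analogue for independent triples. It does have one for dependent triples, and this paper determines exactly which matroids admit such an analogue.

For a simple matroid $A$, an {\it $A$-restriction} of a matroid $N$ is a set $X$ with $N|X\cong A$. An {\it $A$-flat} is an $A$-restriction that is a flat. We call $A$ {\it Ramsey} if, for every simple matroid $M$ and every positive integer $t$, there is a simple matroid $N$ with the following property. Whenever the $A$-restrictions of $N$ are $t$-coloured, there is an $M$-restriction all of whose $A$-restrictions have the same colour. We define {\it flat-Ramsey} in the same way using $A$-flats and $M$-flats. Our main result characterizes both properties.

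\begin{theorem}
\label{main}
Let $A$ be a non-empty simple matroid.
\begin{itemize}
\item[(i)] $A$ is Ramsey if and only if $r(A)\le 2$. In that case, $N$ can always be chosen with $r(N)=r(M)$.
\item[(ii)] $A$ is flat-Ramsey if and only if $r(A)\le 2$ or $A$ is free. In that case, $N$ can always be chosen with $r(N)\le r(M)+1$.
\end{itemize}
\end{theorem}

The problem goes back to Ne\v set\v ril, Poljak, and Turz\'\i k \cite{npt1,npt2,npt3}, who used amalgams to treat points and two-point lines. The case $A=U_{2,3}$ of (i) proves their conjecture on $3$-element circuits.\footnote{Their results and conjecture are quoted from memory, and we have not checked the original wording. No proof below depends on them.} The Ramsey theorems for Steiner systems \cite{bnrr,nr87} deal with colourings of lines when $M$ has rank three. For $GF(q)$-representable matroids, there is the theorem of Graham, Leeb, and Rothschild~\cite{glr}. Recent results \cite{ge,gkn} find monochromatic flats of a given rank, though not of a given isomorphism type, in matroids excluding a uniform minor.

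What makes the class of all matroids awkward is that two extensions of a matroid need not have an amalgam. In Section~\ref{incompat}, we use V\'amos-like extensions to show that this can make the Ramsey property fail in the strongest way.

\begin{theorem}
\label{degree}
Let $A$ be a simple matroid that has a non-empty non-principal modular cut. Then $A$ has infinite Ramsey degree. That is, for every $m$, there are a simple matroid $M$ and an integer $t$ such that every matroid has a $t$-colouring of its $A$-restrictions in which every $M$-restriction sees at least $m$ colours. If $A$ has a non-modular pair of hyperplanes, then the same holds for $A$-flats and $M$-flats.
\end{theorem}

The hypothesis holds for every non-modular representable matroid. Hochst\"attler and Wilhelmi~\cite{hw} showed that it holds for all non-modular matroids if and only if the Sticky Matroid Conjecture~\cite{pt} is true. We do not determine whether modular matroids of rank at least three have finite Ramsey degree.

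These obstructions disappear if each subset of a restriction is given the colour of the flat it spans. In Section~\ref{allflats}, we prove the following analogue of the Graham--Leeb--Rothschild Theorem.

\begin{theorem}
\label{glr}
For every simple matroid $M$ and positive integer $t$, there is a simple matroid $N$ of the same rank such that, whenever the flats of $N$ are $t$-coloured, $N$ has an $M$-restriction $Y$ for which the colour of $\cl_N(X)$, for $X\subseteq Y$, depends only on $r(X)$.
\end{theorem}

Section~\ref{prelim} states the results that we quote and proves an amalgamation lemma for families of matroids that are only locally tree-like. Theorem~\ref{main} is proved in Section~\ref{proofsec}.

\section{Preliminaries}
\label{prelim}

We write $[k]$ for $\{1,2,\dots,k\}$, and $\sqcap(X,Y)$ for $r(X)+r(Y)-r(X\cup Y)$. The first lemma is a rearrangement of the submodular inequality for $T_1\cup Z$ and $T_2\cup Z$. For modular pairs, it is \cite[Lemma 2.9]{oxext}.

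\begin{lemma}
\label{local}
Let $T_0,T_1,T_2$, and $Z$ be sets in a matroid with $T_0\subseteq T_1\cap T_2$, and let $\delta=r(T_1)+r(T_2)-r(T_1\cup T_2)-r(T_0)$. Then
$$\sqcap(T_1,Z)+\sqcap(T_2,Z)\le \sqcap(T_1\cup T_2,Z)+\sqcap(T_0,Z)+\delta.$$
\end{lemma}

A {\it structure} is a finite set with relations and partial functions of positive arity. A {\it substructure} is induced on a subset that is closed under the functions. The {\it free amalgam} of two structures that meet in a common substructure is their union, with no further relations or function values. The next result is due to Evans, Hubi\v cka, and Ne\v set\v ril~\cite{ehn}.

\begin{theorem}
\label{ehn}
Let $\mathcal K$ be a class of structures that is closed under isomorphism, substructures, and free amalgams. Let $\mathbf A$ and $\mathbf B$ be members of $\mathcal K$ equipped with linear orders, and let $t\ge 1$. Then there is a linearly ordered member $\mathbf C$ of $\mathcal K$ such that every $t$-colouring of the ordered copies of $\mathbf A$ in $\mathbf C$ is constant within some ordered copy of $\mathbf B$.
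\end{theorem}

Let $\Gamma$ be a group generated by a set $\Sigma$ of involutions. For $\alpha\subseteq\Sigma$, let $\Gamma_\alpha$ be the subgroup generated by $\alpha$. By a {\it coset}, we mean a set of the form $g\Gamma_\alpha$. A {\it coset cycle} of length $m$ is a cyclic sequence $(g_i,\alpha_i)_{i\in\mathbb Z_m}$ in which $g_{i+1}\in g_i\Gamma_{\alpha_i}$ and $g_i\Gamma_{\alpha_{i-1}\cap\alpha_i}\cap g_{i+1}\Gamma_{\alpha_i\cap\alpha_{i+1}}=\emptyset$ for all $i$. Otto~\cite{otto} proved that, for every finite set $\Sigma$ and every $n$, there is such a finite group having no coset cycle of length between $2$ and $n$. A {\it hole} in a graph is an induced cycle of length at least four.

\begin{lemma}
\label{group}
For every finite set $\Sigma$ and every $n\ge 3$, there is a finite group $\Gamma$ having $\Sigma$ as a generating set of involutions such that
\begin{itemize}
\item[(i)] $\Gamma_\alpha\cap\Gamma_\beta=\Gamma_{\alpha\cap\beta}$ for all $\alpha,\beta\subseteq\Sigma$;
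\item[(ii)] cosets that meet pairwise have a common element; and
\item[(iii)] the intersection graph of any list of at most $n$ cosets has no hole.
\end{itemize}
\end{lemma}

\begin{proof}
Take Otto's group. An element $h$ of $(\Gamma_\alpha\cap\Gamma_\beta)-\Gamma_{\alpha\cap\beta}$ would give the coset cycle $(1,\alpha),(h,\beta)$. Thus (i) holds, so a non-empty intersection of cosets is a coset. Now take a cyclic sequence of cosets $C_i$ in which consecutive members meet but no three consecutive members have a common element. Choosing $g_i$ in $C_{i-1}\cap C_i$ gives a coset cycle. This proves (iii), and also (ii) for three cosets. For more cosets, (ii) follows by induction on replacing two of them by their intersection.
\end{proof}

We also use the following result of Erd\H os and Hajnal~\cite{eh}; see also~\cite{nr78}. Cycles in hypergraphs are Berge cycles, including those of length two.

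\begin{theorem}
\label{girth}
For all $h,n\ge 2$, the $h$-uniform hypergraphs with no cycle of length at most $n$ have unbounded chromatic number. Moreover, for some $\varepsilon>0$ and arbitrarily large $m$, there is such a hypergraph with at most $m$ vertices and at least $m^{1+\varepsilon}$ edges.
\end{theorem}

We now turn to amalgams. Let $(L_i:i\in I)$ be a finite family of finite geometric lattices with a common least element $0$. The family is {\it compatible} if, whenever $i\ne j$, the set $L_i\cap L_j$ is a sublattice of each of $L_i$ and $L_j$, the two lattices induce the same order and the same rank function $r$ on it, and $r(x)+r(y)=r(x\vee y)+r(x\wedge y)$ for all $x,y$ in it. For $W\subseteq\bigcup_i L_i$, a {\it tree for $W$} is a tree $T$ with $V(T)\subseteq I$ such that
\begin{itemize}
\item[(T1)] each set $L_i\cap W$ is contained in $L_u$ for some vertex $u$ of $T$; and
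\item[(T2)] for each $w$ in $W$, the vertices $u$ with $w\in L_u$ induce a subtree of $T$.
\end{itemize}
The family is {\it $n$-acyclic} if there is a tree for every $W$ with $|W|\le n$. Let $n(s)=9s^24^s$.

The function $\rho_T$ in the next proof is a tree version of the usual rank function of an amalgam over a modular matroid \cite[Section 11.4]{oxbook}. The main point is that, on small sets, it does not depend on the tree.

\begin{lemma}
\label{amalgam}
Let $s\ge 2$, and let $(L_i:i\in I)$ be a compatible $n(s)$-acyclic family of geometric lattices of rank at most $s$. Let $E_i$ be the set of atoms of $L_i$. Then there is a simple matroid $N$ on $\bigcup_i E_i$ of rank at most $s$ such that
\begin{itemize}
\item[(i)] $N|E_i$ is the simple matroid associated with $L_i$;
\item[(ii)] if $v\in L_i\cap L_j$, then the atoms below $v$ in $L_i$ span the same flat of $N$ as the atoms below $v$ in $L_j$; and
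\item[(iii)] if $L_j\cap L_k$ is a down-set of $L_j$ for all $j$ and $k$, and $L_i$ has rank less than $s$, then $E_i$ is a flat of $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V=\bigcup_i L_i$. A {\it derivation} is a sequence $v_0,v_1,\dots,v_m$ in $V$ with $v_0=0$, together with an index $p(j)<j$ for each $j\ge 1$, such that $v_{p(j)}$ and $v_j$ are comparable in some $L_i$. Its {\it cost} is $\sum_{j\ge1}\max\{0,r(v_j)-r(v_{p(j)})\}$. For $X\subseteq V$, let $\rho(X)$ be the least cost of a derivation that contains $X$.

\begin{sublemma}
\label{short}
If $X$ is a set of atoms, then $\rho(X)$ is attained with $m\le 2|X|^2$.
\end{sublemma}

Clearly $\rho(X)\le|X|$. Take a shortest derivation of least cost, and view $p$ as the parent function of a rooted tree. By minimality, this tree has at most $|X|$ non-root leaves, and no term equals its parent. Thus the rank changes at each step of a path from the root. The total increase along the path is at most $|X|$, and hence so is the total decrease. This proves \ref{short}.

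Let $T$ be a tree for a set $W$. A {\it pattern} $y$ assigns an element $y_u$ of $L_u$ to each vertex $u$ of $T$, and an element $y_{uv}$ of $L_u\cap L_v$ to each edge $uv$, so that $y_{uv}\le y_u$ and $y_{uv}\le y_v$. It {\it covers} a subset $X$ of $W$ if $x\le y_u$ whenever $x\in X\cap L_u$. Put
$$\eta(y)=\sum_{u\in V(T)}r(y_u)-\sum_{uv\in E(T)}r(y_{uv}),$$
and let $\rho_T(X)$ be the least value of $\eta$ on the patterns that cover $X$. If $T$ is rooted at $u_0$, and $u^-$ denotes the parent of $u$, then
\begin{equation}
\label{rooted}
\eta(y)=r(y_{u_0})+\sum_{u\ne u_0}\big(r(y_u)-r(y_{u^-u})\big),
\end{equation}
where every term is non-negative.

\begin{sublemma}
\label{poly}
The function $\rho_T$ is increasing and submodular. If $X\subseteq W\cap L_i$, then $\rho_T(X)=r(\bigvee X)$.
\end{sublemma}

Clearly $\rho_T$ is increasing. If $y$ covers $X$ and $y'$ covers $X'$, then their coordinatewise join and meet are patterns that cover $X\cup X'$ and $X\cap X'$. As $r$ is submodular on each $L_u$ and modular on each $L_u\cap L_v$, we have $\eta(y\vee y')+\eta(y\wedge y')\le\eta(y)+\eta(y')$. Hence $\rho_T$ is submodular.

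Now let $X\subseteq W\cap L_i$. By (T1), we may root $T$ at a vertex $u_0$ with $X\subseteq L_{u_0}$. The join of $X$ is the same in $L_i$ and $L_{u_0}$, so (\ref{rooted}) gives $\rho_T(X)\ge r(\bigvee X)$. For the reverse inequality, put $y_{u_0}=\bigvee X$. Working away from the root, let both $y_{u^-u}$ and $y_u$ be the largest element of $L_{u^-}\cap L_u$ below $y_{u^-}$. By (T2), this pattern covers $X$, and $\eta(y)=r(\bigvee X)$. Thus \ref{poly} holds.

\begin{sublemma}
\label{agree}
If $W$ contains a derivation of $X$ of least cost, then $\rho_T(X)=\rho(X)$.
\end{sublemma}

Let $y$ cover $X$. List $0$ and $y_{u_0}$, then $y_{u^-u}$ and $y_u$ for each $u$ in order of distance from the root, and finally the members of $X$. Each $y_{u^-u}$ and each member of $X$ lies below an earlier term. By (\ref{rooted}), we get a derivation of cost $\eta(y)$. Thus $\rho(X)\le\rho_T(X)$. Conversely, let $v_0,\dots,v_m$ be the given derivation. By \ref{poly},
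\begin{align*}
\rho_T(\{v_0,\dots,v_j\})-\rho_T(\{v_0,\dots,v_{j-1}\})&\le\rho_T(\{v_{p(j)},v_j\})-\rho_T(\{v_{p(j)}\})\\
&=\max\{0,r(v_j)-r(v_{p(j)})\}.
\end{align*}
Summing over $j$ gives $\rho_T(X)\le\rho(X)$, so \ref{agree} holds.

Let $S$ be a set of at most $2s$ atoms. By \ref{short}, some set $W$ of size at most $n(s)$ contains a derivation of least cost for every subset of $S$. Take a tree $T$ for $W$. Then $\rho=\rho_T$ on the subsets of $S$, so, by \ref{poly}, $\rho$ is a matroid rank function on $S$.

Call a set $X$ of atoms independent if $\rho(X)=|X|\le s$. Each instance of an independence axiom involves at most $2s$ atoms, so this defines a matroid $N$. By \ref{poly}, (i) holds. For (ii), let $X$ and $X'$ be bases of the two sets of atoms. The derivation that lists $0$, then $v$, and then $X\cup X'$ has cost $r(v)$. Hence $r_N(X\cup X')=r_N(X)=r_N(X')$.

Finally, suppose that $X$ is an independent subset of $E_i$ with $|X|<s$, and that $z\in\cl_N(X)$. Take $T$ as above for $S=X\cup z$, rooted at a vertex $u_0$ with $X\subseteq L_{u_0}$. Some pattern $y$ covering $X\cup z$ has $\eta(y)=r(\bigvee X)$. By (\ref{rooted}),
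$$y_{u_0}=\textstyle\bigvee X,\quad\text{and}\quad y_u=y_{u^-u}\le y_{u^-}\text{ for all }u\ne u_0.$$
Also $z\le y_u$ for some $u$. If $X=\{x\}$, then every $y_u$ is $0$ or $x$, so $z=x$. Thus $N$ is simple. Under the hypothesis of (iii), induction from the root shows that every $y_u$ is in $L_i$, so $z\in L_i$. Taking $X$ to be a basis of $E_i$ proves (iii).
\end{proof}

\begin{corollary}
\label{hyper}
Let $M$ be a simple matroid, and let $1\le k<r(M)\le s$. Let $H$ be a hypergraph with no isolated vertices and no cycle of length at most $n(s)$. For each edge $e$, fix a bijection between $e$ and the set of rank-$k$ flats of $M$. Then there is a simple matroid $N$ of rank at most $s$ having a flat $F_v$ for each vertex $v$, and a copy $M_e$ of $M$ as a restriction for each edge $e$, such that $F_v$ is spanned by the corresponding flat of $M_e$ whenever $v\in e$. If $k=1$ and $s>r(M)$, then $E(N)=V(H)$, and each edge $e$ is a flat of $N$ with $N|e=M_e$.
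\end{corollary}

\begin{proof}
Take a copy $L_e$ of the lattice of flats of $M$ for each edge $e$. Identify all of the least elements, and identify the rank-$k$ elements of $L_e$ with the vertices of $e$. Two of these lattices meet in $\{0\}$ or in a set $\{0,v\}$, so the family is compatible. If $|W|\le n(s)$, then the incidence graph between $W-\{0\}$ and the lattices is a forest. Replace each member of $W-\{0\}$ in this forest by a path through its neighbours, and then add edges to get a tree. This is a tree for $W$, so Lemma~\ref{amalgam} applies.
\end{proof}

\section{The Proof of the Main Result}
\label{proofsec}

Both positive parts of Theorem~\ref{main} will follow from a result for ordered matroids. Its proof adapts the local modifications and the selection argument of Hubi\v cka and Ne\v set\v ril~\cite{hn}, who used them to reprove the girth theorem of Reiher and R\"odl~\cite{rr}. Here the sets being coloured may overlap in many points, and intersections must remain flats.

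\begin{theorem}
\label{ordered}
Let $A$ be a non-empty simple matroid that is free or has rank two. Let $M$ be a linearly ordered simple matroid, and let $t\ge1$. Then there is a linearly ordered simple matroid $N$ of rank at most $r(M)+1$ such that every $t$-colouring of the $A$-flats of $N$ is constant within some flat that is isomorphic to $M$ as an ordered matroid.
\end{theorem}

\begin{proof}
We may assume that $M$ has an $A$-flat. Put $s=r(M)+1$ and $n=n(s)|E(M)|$. A {\it cell} is either $E(M)$ or a flat of $M$ that is contained in an $A$-flat. The set of cells is closed under intersection.

Define a structure $\mathbf B$ on $E(M)$ as follows. It has an adjacency relation that holds between every two distinct elements. For each $i\le|E(M)|$, it has a relation that holds on the listings of independent $i$-element sets. For all $i,j\le|E(M)|$, it has a partial function that sends an $i$-tuple to the $j$th element, if there is one, of the smallest cell containing the tuple. The substructures of $\mathbf B$ are exactly the cells. As $A$ is uniform, the $A$-flats of $M$ are exactly the ordered copies in $\mathbf B$ of a single ordered structure $\mathbf A$.

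Let $\mathcal K$ consist of the structures in which adjacency defines a simple graph, and every clique lies in a substructure that is isomorphic to a substructure of $\mathbf B$. This class is closed under substructures. It is closed under free amalgams since a clique in a free amalgam lies on one side. Let $\mathbf C$ be given by Theorem~\ref{ehn}, and let $G_0$ be its graph. For a clique $S$ of $G_0$, the substructure $\langle S\rangle$ generated by $S$ is isomorphic to a cell, and so is a clique.

Let $\pi$ be a homomorphism from a finite graph $G$ to $G_0$. We call $\pi(v)$ the {\it label} of $v$. Note that $\pi$ is injective on cliques. A clique of $G$ is {\it special} if its image is an ordered copy of $\mathbf A$, and is a {\it block} if its image is an ordered copy of $\mathbf B$. We call $(G,\pi)$ {\it admissible} if the following hold.
\begin{itemize}
\item[(A1)] Every $t$-colouring of the special cliques is constant within some block.
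\item[(A2)] If $u$ and $v$ are distinct non-adjacent vertices, and $S\cup u$ and $S\cup v$ are cliques, then $\pi(u)\notin\langle\pi(S)\rangle$.
\end{itemize}
With the identity map, $G_0$ is admissible, where (A2) holds because $\langle S\cup v\rangle$ is a clique. We shall remove the short holes by treating one label at a time.

\begin{sublemma}
\label{step}
Let $(G,\pi)$ be admissible and let $x\in V(G_0)$. Then there are a graph $G'$ and a homomorphism $\theta:G'\to G$ such that $(G',\pi\theta)$ is admissible, and $\theta$ maps each hole of length at most $n$ isomorphically onto a hole of $G$. Moreover, if a vertex of such a hole has label $x$, then the labels of all its other vertices are adjacent to $x$.
\end{sublemma}

Let $D=\pi^{-1}(x)$, and let $Z$ be the set of vertices whose labels are adjacent to $x$. The {\it pieces} are the set $V(G)-D$ and the sets $Z\cup h$ with $h\in D$. Every clique lies in a piece, and distinct pieces meet exactly in $Z$. Let $q$ be the number of pieces, and let $\mathcal S$ be the set of special cliques contained in $Z$. Choose $\ell$ so that
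\begin{equation}
\label{ell}
t^{|\mathcal S|/\ell}(1-1/q)<1.
\end{equation}
Let $\Gamma$ be given by Lemma~\ref{group} for $n$ and $\Sigma=\mathcal S\times[\ell]$. For $v\in V(G)$ and $g\in\Gamma$, put
$$\alpha(v)=\{(f,i)\in\Sigma:v\in f\}\quad\text{and}\quad v^g=(v,g\Gamma_{\alpha(v)}).$$
For $U\subseteq V(G)$, write $U^g$ for $\{v^g:v\in U\}$.

Choose a piece $c(g)$ for each $g$ in $\Gamma$, and let $V_g=c(g)^g$. The graph $G'$ has vertex set $\bigcup_gV_g$. Two vertices are adjacent if their first coordinates are adjacent in $G$ and their cosets meet. Let $\theta$ be the projection onto the first coordinate.

Every piece contains $Z$, while $\Gamma_{\alpha(v)}$ is trivial if $v\notin Z$. Hence $V_g$ is exactly the set of vertices of $G'$ whose cosets contain $g$. Moreover, $\theta$ maps $G'[V_g]$ isomorphically onto $G[c(g)]$. By Lemma~\ref{group}(ii), every clique of $G'$ lies in some $V_g$.

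Let $C$ be a hole of $G'$ of length at most $n$, and let $J$ be the graph on $V(C)$ in which two vertices are adjacent if their cosets meet. Then $J$ contains $C$ and, by Lemma~\ref{group}(iii), is chordal. Suppose $J$ is not complete. Then it has distinct maximal cliques $Q$ and $Q'$ such that $J-(Q\cap Q')$ is disconnected. By Lemma~\ref{group}(ii), $Q\subseteq V_g$ and $Q'\subseteq V_{g'}$ for some $g$ and $g'$, and $g\ne g'$ by maximality. If $u^g$ and $v^g$ are distinct members of $Q\cap Q'$, then
$$1\ne g^{-1}g'\in\Gamma_{\alpha(u)}\cap\Gamma_{\alpha(v)}=\Gamma_{\alpha(u)\cap\alpha(v)}.$$
Thus some member of $\mathcal S$ contains $u$ and $v$, so $u^g$ and $v^g$ are adjacent in $G'$. Hence $C$ is disconnected by deleting a clique; a contradiction. Therefore $J$ is complete, and $V(C)\subseteq V_g$ for some $g$. If the label $x$ occurs on $C$, then $c(g)=Z\cup h$ for some $h$ in $D$. This proves the assertions about holes.

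Next we check (A2). Suppose that it fails in $G'$ for $S'$, $u'$, and $v'$. Let $S'\cup u'\subseteq V_g$ and $S'\cup v'\subseteq V_{g'}$, and put $S=\theta(S')$ and $u=\theta(u')$. Then $\pi(u)\in\langle\pi(S)\rangle$, so $S\ne\emptyset$. Let $f$ be a member of $\mathcal S$ containing $S$. As $\pi(f)$ is a substructure, $f$ has a vertex with label $\pi(u)$. Vertices with the same label are non-adjacent, so, by (A2) for $G$, this vertex is $u$. Hence $\bigcap_{w\in S}\alpha(w)\subseteq\alpha(u)$. Since $S'\subseteq V_g\cap V_{g'}$, Lemma~\ref{group}(i) gives $g^{-1}g'\in\Gamma_{\alpha(u)}$. Thus $V_{g'}$ contains all of $S'\cup\{u',v'\}$, and applying $\theta$ contradicts (A2) for $G$.

It remains to choose $c$ so that (A1) holds. Given a $t$-colouring of $\mathcal S$, call a piece {\it forcing} if every extension of this colouring to the special cliques in the piece is constant within some block in the piece. Some piece is forcing, for otherwise we could combine colourings of the pieces to contradict (A1) for $G$.

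Let $\mathcal S'=\{f^g:f\in\mathcal S,\ g\in\Gamma\}$. This family does not depend on $c$. Since $f^g$ is determined by $f$ and the coset $g\Gamma_{\{f\}\times[\ell]}$, we have $|\mathcal S'|\le|\mathcal S||\Gamma|/\ell$. A $t$-colouring of $\mathcal S'$ induces, through $f\mapsto f^g$, a colouring of $\mathcal S$ for each $g$. Choose the pieces $c(g)$ independently and uniformly at random. For a fixed colouring of $\mathcal S'$, the probability that no $c(g)$ is forcing for the colouring induced at $g$ is at most $(1-1/q)^{|\Gamma|}$. By (\ref{ell}), the sum of these probabilities over all colourings is less than one. Hence we can fix $c$ so that, for every colouring of $\mathcal S'$, some $c(g)$ is forcing. Then (A1) holds for $G'$, and \ref{step} is proved.

\begin{sublemma}
\label{noholes}
There is an admissible pair $(G,\pi)$ in which $G$ has no hole of length at most $n$.
\end{sublemma}

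Starting from $G_0$, apply \ref{step} once for each vertex of $G_0$. A hole of length at most $n$ in the last graph maps isomorphically onto a hole in each earlier graph. In particular, its labels form a hole of $G_0$. Let $x$ be one of these labels. By the step for $x$, all of the other labels are adjacent to $x$. This contradiction proves \ref{noholes}.

Fix this pair $(G,\pi)$, and order $V(G)$ so that $\pi$ is weakly increasing. Pulling back the independence relations along $\pi$ gives each maximal clique $K$ a simple matroid $M_K$ that is isomorphic to a restriction of $M$. Two of these matroids agree on their common elements. Each block $K$ is a maximal clique, and $M_K\cong M$ as ordered matroids. The special cliques in a block are its $A$-flats.

\begin{sublemma}
\label{meet}
If $K$ and $K'$ are distinct maximal cliques, then $K\cap K'$ is a flat of $M_K$, and $M_K|(K\cap K')$ is isomorphic to a restriction of $A$.
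\end{sublemma}

Let $S=K\cap K'$. Each $u$ in $K-K'$ is non-adjacent to some vertex of $K'$, so $\pi(u)\notin\langle\pi(S)\rangle$ by (A2). Thus $\langle\pi(S)\rangle$ is a proper substructure of $\langle\pi(K)\rangle$ that meets $\pi(K)$ in $\pi(S)$. Under an isomorphism from $\langle\pi(K)\rangle$ to a cell, it becomes a flat of $M$ contained in an $A$-flat. Hence \ref{meet} holds.

Let $L_K$ be the lattice of flats of $M_K$, where flats are viewed as subsets of $V(G)$. By \ref{meet}, $L_K\cap L_{K'}$ consists of the flats of $M_K$ contained in $K\cap K'$. It is therefore a down-set and a sublattice of both lattices. As all restrictions of $A$ are modular, the family $(L_K)$ is compatible.

Let $W$ be a set of at most $n(s)$ of these flats, and let $W_0$ be their union. By \ref{noholes}, $G[W_0]$ is chordal. Thus its maximal cliques form a tree in which those containing any given vertex induce a subtree. Extend each of these cliques to a maximal clique of $G$. By \ref{meet}, a member of $W$ is in $L_K$ if and only if it is a subset of $K$. Hence (T1) holds, and so does (T2), since a non-empty intersection of subtrees is a subtree.

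Thus $(L_K)$ is $n(s)$-acyclic. By Lemma~\ref{amalgam}, there is a simple matroid $N$ on $V(G)$ of rank at most $s$ in which every maximal clique $K$ is a flat with $N|K=M_K$. The theorem now follows from (A1).
\end{proof}

In the next proof, the padding of lines follows an idea from \cite{nr87}, and the random placement follows \cite{nr78}. We also use Theorem~\ref{degree}, whose proof is independent of this section.

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{ordered} gives the positive part of (ii). For the positive part of (i), we may assume that $r(M)\ge2$, since otherwise we can take $N=M$. It suffices to find $N$ of any rank, because truncating to rank $r(M)$ preserves simplicity and destroys no $M$-restriction or $A$-restriction. If $r(A)=1$, then Theorem~\ref{ordered} applies directly.

Now let $A=U_{2,k}$ and $m=|E(M)|$. By Ramsey's Theorem, there is $q\ge m$ such that every $t$-colouring of the $k$-subsets of $[q]$ is constant within some $m$-subset. For each $m$-subset $I$ of $[q]$, form $M_I$ from $M$ by adding points freely to each line until it has exactly $q$ points. Each new point lies on just one line of $M$. Thus we can order $M_I$ so that, on each of these lines, the original points occupy positions that belong to $I$. Let $M'$ be the direct sum of the matroids $M_I$, with their orders concatenated. Obtain $N$ by applying Theorem~\ref{ordered} to $U_{2,q}$ and $M'$ with $t^{\binom qk}$ colours.

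A $t$-colouring of the $A$-restrictions of $N$ assigns to each $q$-point line, through the order, a $t$-colouring of the $k$-subsets of $[q]$. In some ordered copy of $M'$, all $q$-point lines are assigned the same colouring. Choose an $m$-subset $I$ within which this colouring is constant. Then all $A$-restrictions of the copy of $M$ in $M_I$ have the same colour. Hence $A$ is Ramsey.

For the converses, let $r(A)\ge3$. Suppose first that $A$ is not uniform, and let $h=|E(A)|$. Fix an ordering of $A$. Call an ordered copy of $A$ red if it is isomorphic to this one, and blue otherwise. Some permutation of $E(A)$ is not an automorphism, so both colours occur among the orderings of $A$. By Theorem~\ref{girth}, there is an $h$-uniform hypergraph $H$ with at most $m$ vertices, none isolated, with at least $m^{1+\varepsilon}$ edges, and with no cycle of length at most $n(r(A)+1)$. Place a copy of $A$ on each edge by independent uniformly random bijections. The probability that some order on $V(H)$ gives all of these copies the same colour is at most
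$$2\,m!\,(1-1/h!)^{m^{1+\varepsilon}},$$
which is less than one for large $m$. Corollary~\ref{hyper} now gives a simple matroid $M$ that has $A$-flats of both colours under every order. By ordering any given $N$ arbitrarily, we see that $A$ is neither Ramsey nor flat-Ramsey.

Suppose next that $A$ is uniform but not free. Then $A$ has two hyperplanes with exactly $r(A)-3$ common elements, and these form a non-modular pair. By Theorem~\ref{degree}, $A$ is neither Ramsey nor flat-Ramsey.

Finally, let $A=U_{k,k}$ with $k\ge3$, and let $M$ be the direct sum of $k-2$ Fano planes. Given $N$, order its points and its lines, and colour its independent triples as in Section~\ref{intro}. Give each independent $k$-set the colour of its first three elements. Suppose that some $M$-restriction sees only one colour. Among its Fano components, take the one whose last element comes earliest. Adding the last elements of the other components to a basis of this plane gives an independent $k$-set that begins with that basis. Hence all bases of this plane have the same colour.

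The plane cannot have points $a<b<c<d$ with $\{a,b,d\}$ a line, as $\{a,b,c\}$ and $\{a,c,d\}$ would then have different colours. Number its points $1,2,\dots,7$ in order. Taking $a=1$, we see that the lines through $1$ are $\{1,2,3\}$, $\{1,4,5\}$, and $\{1,6,7\}$. Thus $\{2,4,d\}$ is a line for some $d$ in $\{6,7\}$. Taking $(a,b,c)=(2,4,5)$ gives a contradiction. We conclude that $A$ is not Ramsey.
\end{proof}

\section{Incompatible Extensions}
\label{incompat}

Bachem and Kern~\cite{bk}, Bonin~\cite{bonin}, and Hochst\"attler and Wilhelmi~\cite{hw} used V\'amos-like extensions to produce two extensions of a matroid that have no amalgam. We need infinitely many extensions, no two of which have an amalgam. To get these, we combine their construction with many independent witnesses to a missing intersection. This use of independent copies is in the spirit of Zhang and Yeung~\cite{zy}.

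If $\{H,H'\}$ is a non-modular pair of hyperplanes of a matroid with ground set $E$, then $\{H,H',E\}$ is a modular cut. The corresponding extension increases $r(H\cap H')$ by one. We {\it close up} the pair by repeating this operation until the pair is modular, keeping the same names for the growing hyperplanes. Recall also that, if a set $W$ is added freely to a flat $F$, then
\begin{equation}
\label{free}
r(T\cup W)=\min\{r(T)+|W|,\ r(T\cup F)\}
\end{equation}
for all $T$ disjoint from $W$, and that such extensions commute.

\begin{theorem}
\label{many}
Let $A$ be a simple matroid with a non-empty non-principal modular cut. Then $A$ has simple extensions $S_1,S_2,\dots$ such that, whenever $j>r(S_i)$, no matroid admits embeddings of $S_i$ and $S_j$ as restrictions that agree on $E(A)$. If $A$ has a non-modular pair of hyperplanes, then $E(A)$ can be taken to be a flat of every $S_j$.
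\end{theorem}

\begin{proof}
Let $E=E(A)$. By \cite[Section 3]{hw}, the hypothesis implies that $A$ has a non-modular pair $\{X,Y\}$ of flats and an extension $A^+$ in which $\{\cl(X),\cl(Y)\}$ is a modular pair. If $A$ has a non-modular pair of hyperplanes, then we take this to be $\{X,Y\}$ and obtain $A^+$ by closing it up. Put
$$F=X\cap Y\quad\text{and}\quad d=r(X)+r(Y)-r(X\cup Y)-r(F).$$
Then $d\ge1$. Choose a $d$-element subset $P$ of $\cl_{A^+}(X)\cap\cl_{A^+}(Y)$ with $r(F\cup P)=r(F)+d$. Note that $P\cap E=\emptyset$.

Fix $j$. For each $p$ in $P$ and each $k$ in $[j]$, attach a triangle to $A^+|(E\cup P)$ by parallel connection at $p$. Let $Z_k$ be the set of $2d$ new elements in the triangles with index $k$. Delete $P$ to get a simple matroid $K$, and let $R=r(K)$. Then $E$ is a flat of $K$, and
\begin{equation}
\label{witness}
\sqcap(X,Z_k)=\sqcap(Y,Z_k)=\sqcap(E,Z_k)=d\quad\text{and}\quad\sqcap(F,Z_k)=0.
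\end{equation}
Moreover, $K/E$ is the direct sum of its restrictions to $Z_1,Z_2,\dots,Z_j$, and $R>r(A)$.

Add sets $W_X$, $W_Y$, and $W_0$ freely to $X$, to $Y$, and to $E(K)$, respectively, where
\begin{gather*}
|W_X|=r(X\cup Y)-r(Y)-1,\qquad |W_Y|=r(X\cup Y)-r(X)-1,\\
|W_0|=R-r(X\cup Y)-1.
\end{gather*}
Let $W=F\cup W_X\cup W_Y\cup W_0$. By (\ref{free}), we have $r(X\cup Y\cup W)=R-1$ and
\begin{equation}
\label{ranks}
\begin{gathered}
r(F\cup W_Y)=r(F)+|W_Y|=r(Y)-d-1,\\
r(W)=R-d-3,\qquad r(X\cup W)=r(Y\cup W)=R-2.
\end{gathered}
\end{equation}
If $e\in E(K)\cap\cl(X\cup W)$, then, on applying (\ref{free}) first to $W_0$ and then to $W_Y$, we find that $e\in X$. By symmetry, it follows that
\begin{equation}
\label{cap}
\cl(X\cup W)\cap\cl(Y\cup W)=W.
\end{equation}

Now add two elements $a_1$ and $a_2$ freely to the whole matroid. For $l$ in $\{1,2\}$, the sets $H_l=\cl(X\cup W\cup a_l)$ and $H'_l=\cl(Y\cup W\cup a_l)$ are distinct hyperplanes that avoid $a_{3-l}$. Close up $\{H_1,H_1'\}$, and then close up $\{H_2,H_2'\}$. Let $S_j$ be the resulting simple matroid, and let $U_l=H_l\cap H_l'$ in $S_j$. Then $W\subseteq U_l$ and $r(U_l)=R-2$. If $X$ and $Y$ are hyperplanes of $A$, then $W_X=W_Y=\emptyset$, so $E$ is a flat of $S_j$.

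\begin{sublemma}
\label{span}
$r(U_1\cup U_2)=R$.
\end{sublemma}

Closing up $\{H_1,H_1'\}$ adds no element to $H_2$ or $H_2'$. Hence, by (\ref{cap}) and the freeness of $a_2$, we have $H_2\cap H_2'=W\cup a_2$ just before this pair is closed up. This set has rank $R-d-2$, so at least one element is then added. Let $b$ be the last such element. The set $(U_1\cup U_2)-b$ contains $U_1\cup a_2$, and so has rank at least $R-1$. It also contains $a_1$, so it lies in neither $H_2$ nor $H_2'$. Thus either it is spanning, or it does not span $b$. Hence \ref{span} holds.

Suppose that $j>r(S_i)$, and that a matroid $N$ has copies of $S_i$ and $S_j$ that agree on $E$. From now on, $Z_1,\dots,Z_j$ denote sets in the copy of $S_j$, while all other notation refers to the copy of $S_i$. Let $T=E(S_i)-E$. In $N/E$, the sets $Z_1,\dots,Z_j$ are mutually skew, so submodularity gives
$$\sum_{k=1}^j\sqcap_{N/E}(T,Z_k)\le\sqcap_{N/E}(T,Z_1\cup\dots\cup Z_j)\le r(S_i)<j.$$
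Thus $\sqcap_{N/E}(T,Z)=0$ for some $Z$ in $\{Z_1,\dots,Z_j\}$. Then, in $N$,
$$\sqcap(E(S_i),Z)=\sqcap(E,Z)+\sqcap_{N/E}(T,Z)=d.$$
Hence, by (\ref{witness}), every subset of $E(S_i)$ that contains $X$ or $Y$ has local connectivity exactly $d$ with $Z$.

As $\{H_l,H_l'\}$ is a modular pair, Lemma~\ref{local} gives $\sqcap(U_l,Z)=d$. Apply that lemma again with $(T_1,T_2,T_0)=(U_1,U_2,W)$. By (\ref{ranks}) and \ref{span}, $\delta=d-1$, so
$$\sqcap(W,Z)\ge1.$$
On the other hand, by (\ref{free}) and (\ref{ranks}), $\delta=0$ when $(T_1,T_2,T_0)$ is either $(W,\,Y\cup W_Y,\,F\cup W_Y)$ or $(F\cup W_Y,\,X,\,F)$. Therefore
$$\sqcap(W,Z)\le\sqcap(F\cup W_Y,Z)\le\sqcap(F,Z)=0.$$
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
Let $a$ be the number of automorphisms of $A$. Choose a set $J$ of $ma$ positive integers such that $j>r(S_i)$ whenever $i,j\in J$ and $i<j$. Let $M$ be the direct sum of copies of the matroids $S_j$ with $j\in J$, and let $t=2^{ma}$.

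Given $N$, colour an $A$-restriction $X$ by the set of those $j$ in $J$ for which some embedding of $S_j$ into $N$ maps $E(A)$ onto $X$. By Theorem~\ref{many}, each of the $a$ isomorphisms from $A$ to $N|X$ accounts for at most one such $j$. Thus each colour used has at most $a$ members. The colours seen in an $M$-restriction cover $J$, so there are at least $m$ of them. If $E(A)$ is a flat of every $S_j$, then the same argument applies to $A$-flats and $M$-flats.
\end{proof}

\section{Colouring All Flats}
\label{allflats}

Lemma~\ref{amalgam} allows us to identify two flats without identifying any of their points. This is what lets us avoid the obstructions in the last two sections.

\begin{proof}[Proof of Theorem~\ref{glr}]
Let $r=r(M)$. We may assume that $r\ge2$. Put $N_0=M$. For $k=1,2,\dots,r-1$ in turn, let $h$ be the number of rank-$k$ flats of $N_{k-1}$. By Theorem~\ref{girth}, there is an $h$-uniform hypergraph $H$ with no isolated vertices, with chromatic number exceeding $t$, and with no cycle of length at most $n(r)$. Apply Corollary~\ref{hyper} to $N_{k-1}$, $k$, and $H$ with $s=r$ to get a simple rank-$r$ matroid $N_k$.

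Given a $t$-colouring of the flats of $N_k$, give each vertex $v$ of $H$ the colour of $F_v$. Some edge is monochromatic. Hence $N_k$ has an $N_{k-1}$-restriction whose rank-$k$ subsets all span flats of one colour. The flats of this restriction inherit colours from their closures in $N_k$. Starting with $N=N_{r-1}$ and working down, we obtain an $M$-restriction with the required property in each of the ranks $1,2,\dots,r-1$. As $N$ has just one flat of rank $0$ and one of rank $r$, the theorem follows.
\end{proof}

\end{document}
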